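\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calH{\mathcal{H}}
\def\ebar{\bar e}
\def\fbar{\bar f}
\def\F{\mathbb{F}}

\begin{document}

\title{\bf Balance in paving matroids,\\ without the Witt design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Jerrum showed that (a)~sparse paving matroids are balanced, although
their bases are hard to count exactly, and that (b)~some paving matroid
is not balanced. We give short proofs of both statements. For~(a), one
double count suffices. For~(b), Jerrum's example has 24 elements and
depends on the existence of the Steiner system $S(5,8,24)$. We replace it
by an example on 18 elements, built from scratch by a parity argument
in~$\F_2^3$. Each of the four numbers of bases that decide the matter is
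found in one step.
\end{abstract}

\section{Discussion}

A {\it matroid\/} $M=(E,\calB)$ of {\it rank\/}~$r$ consists of a finite
set~$E$ and a non-empty family~$\calB$ of $r$-element subsets of~$E$, the
{\it bases}, subject to the exchange axiom: given $X,Y\in\calB$ and
$x\in X$, some $y\in Y$ makes $X-x+y$ a basis. Here $+$ and $-$ add and
remove single elements, and $\oplus$ will denote symmetric difference.
Oxley's book~\cite{Oxley} is a general reference.

Two elements $e,f$ divide the bases into four classes $\calB_{ef}$,
$\calB_{e\fbar}$, $\calB_{\ebar f}$ and $\calB_{\ebar\fbar}$, where a bar
marks an element that is absent. For a uniformly random basis~$X$, the
covariance of the events $e\in X$ and $f\in X$ is
$\big(|\calB_{ef}|\,|\calB_{\ebar\fbar}|
-|\calB_{e\fbar}|\,|\calB_{\ebar f}|\big)/|\calB|^2$.
So these events are negatively correlated exactly when
\begin{equation}\label{eq:NC}
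|\calB_{ef}|\times|\calB_{\ebar\fbar}|\leq
|\calB_{e\fbar}|\times|\calB_{\ebar f}|.
\end{equation}
A matroid is {\it balanced\/} if (\ref{eq:NC}) holds for every pair of
distinct elements in every minor, the matroid itself included. Feder and
Mihail~\cite{FM} introduced this notion, and used it to sample and
approximately count bases by a random walk. Efficient approximate
counting has since been extended to all matroids~\cite{ALOV}.

Jerrum~\cite{Jerrum} proved two results about balance in paving matroids.
The first is that the sparse ones are balanced, and can encode a
\#P-complete counting problem. Schr\"oter~\cite{Schroeter} later derived
(\ref{eq:NC}) for sparse paving matroids from duality and a lower bound
on the number of bases due to Merino et al.~\cite{Merino}. The proof
in~\S\ref{sec:balanced} uses Jerrum's local exchanges, but makes his two
counts at once, and treats minors without reference to circuits, loops
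or coloops. The gain there is one of economy, not of idea. The encoding
in~\S\ref{sec:hard} is Jerrum's, and is included for completeness.

The second result, that a paving matroid can fail to be balanced, is the
harder one, and it is here that we have a real simplification to offer.
The only earlier example we know of is Jerrum's, which is also the one
quoted by Huh, Schr\"oter and Wang~\cite{HSW}. It takes the Witt design
$S(5,8,24)$ as given, and passes through the parameters of its derived
designs. The example in~\S\ref{sec:unbalanced} is smaller and assumes no
result from design theory or coding theory. Its case checking consists of
eight dot products of three-bit vectors.

The ingredients of that example are classical. In the language of
codes~\cite{MS}, the sets that ``have a type'' in~\S\ref{sec:unbalanced}
form the Reed--Muller code $RM(2,4)$, written in the $|u|u+v|$ form, and
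those of odd type are the bent functions. The set $T\cup\{0,j\}$ is a
Kerdock set~\cite{Kerdock}, and the family $\calA_e$ consists of the words
of weight six in the Nordstrom--Robinson code~\cite{NR}. That code can be
extracted from the Golay code, so our example is a relative of Jerrum's,
from whom we also take the plan of letting every large hyperplane contain
exactly one of $e$ and~$f$. What appears to be new is that these sets on
sixteen points already suffice.

\section{Sparse paving matroids are balanced}\label{sec:balanced}

A matroid of rank~$r$ is {\it paving\/} if every $(r-1)$-element set lies
in a basis. Call an $r$-element set that is not a basis a
{\it non-basis}, and call two sets of equal size {\it adjacent\/} if their
symmetric difference has two elements. A paving matroid is
{\it sparse\/} if
\begin{equation}\label{eq:sparse}
\text{no two non-bases are adjacent.}
\end{equation}
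Our examples come from the following construction, which goes back to
Hartmanis~\cite{Hartmanis}.

\begin{lemma}\label{lem:paving}
Let $\calH$ be a family of subsets of~$E$, any two of which share at most
$r-2$ elements. Let $\calB$ consist of the $r$-element sets that lie in no
member of~$\calH$. If $\calB\neq\emptyset$, then $(E,\calB)$ is a paving
matroid.
\end{lemma}

\begin{proof}
Let $|I|=r-1$ and $Y\in\calB$. At most one member of~$\calH$ contains~$I$.
Call it~$H$, and put $H=I$ if there is none. As $Y\not\subseteq H$, we may
pick $y\in Y\setminus H$, and then $I+y\in\calB$. This gives the paving
property and, with $I=X-x$, the exchange axiom.
\end{proof}

\begin{theorem}[Jerrum]\label{thm:balanced}
Every sparse paving matroid is balanced.
\end{theorem}

\begin{proof}
The bases of a minor with ground set~$E'$ are the sets $X\subseteq E'$
with $X\cup I\in\calB$, for some fixed $I\subseteq E\setminus E'$. Hence
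(\ref{eq:sparse}) passes to minors, and it is enough to deduce
(\ref{eq:NC}) from~(\ref{eq:sparse}). Put $m=|E|$. We may assume
$2\leq r\leq m-2$, since otherwise the left side of~(\ref{eq:NC}) is zero.

Form a bipartite graph by joining
$(X,Y)\in\calB_{ef}\times\calB_{\ebar\fbar}$ to
$(X',Y')\in\calB_{e\fbar}\times\calB_{\ebar f}$ whenever
$$
X'=X-f+g\quad\text{and}\quad Y'=Y+f-h
\qquad\text{for some }g\notin X,\ h\in Y.
$$
Given $(X,Y)$, the $m-r$ candidates for~$X'$ are pairwise adjacent, as are
the $r$ candidates for~$Y'$. By~(\ref{eq:sparse}), each list contains at
most one non-basis, so $(X,Y)$ has degree at least $(m-r-1)(r-1)$. Given
$(X',Y')$, a neighbour is determined by $h\notin Y'+e$ and $g\in X'-e$, so
$(X',Y')$ has degree at most $(m-r-1)(r-1)$. Counting edges
gives~(\ref{eq:NC}).
\end{proof}

\section{Exact counting remains hard}\label{sec:hard}

Take a simple graph with $r\geq3$ vertices and a set~$E$ of $m>r$ edges,
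and let $\calH$ consist of the edge sets of its Hamilton cycles. Two
distinct cycles cannot share $r-1$ edges, since these would form a
Hamilton path, which closes up in at most one way. As $m>r$, there are two
adjacent $r$-element sets, and one of them must lie outside~$\calH$. By
Lemma~\ref{lem:paving} and Theorem~\ref{thm:balanced} we obtain a balanced
sparse paving matroid, with $\binom mr-|\calH|$ bases.

Counting Hamilton cycles is \#P-complete~\cite{Valiant}, and the case
$m\leq r$ is trivial. So counting the bases of these matroids, given the
graph, is \#P-complete too. In contrast, Feder and Mihail~\cite{FM} give a
randomised algorithm that estimates the number of bases of a balanced
matroid within a factor $1\pm\varepsilon$, using time and independence
tests polynomial in $m$ and~$1/\varepsilon$. Here an independence test
amounts to recognising a Hamilton cycle, so the estimate takes polynomial
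time.

\section{A smaller paving matroid that is not balanced}
\label{sec:unbalanced}

We need two large families of six-element sets with small intersections,
one to be attached to~$e$ and the other to~$f$.

\begin{lemma}\label{lem:families}
A 16-element set~$G$ has families $\calA_e$ and~$\calA_f$ of six-element
subsets, with $|\calA_e|=112$ and $|\calA_f|=96$, such that two sets from
the same family share at most three elements, and two sets from different
families share at most four.
\end{lemma}

\begin{proof}
Let $G$ consist of two copies of $V=\F_2^3$, and write a subset of~$G$ as
a pair $S=(P,Q)$ of subsets of~$V$. For $v,w\in V$, say that $S$ has
{\it type\/} $(v,w)$ if
$$
|P|\text{ is even},\qquad \sum_{x\in P}x=v,\qquad
P\oplus Q=\{x:w\cdot x=c\}\ \text{ for some }c\in\F_2.
$$
A set has at most one type, and types add under symmetric difference.
Call $(v,w)$ {\it odd\/} if $v\cdot w=1$. Note that
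$|S|=|P\oplus Q|+2|P\cap Q|$. For a non-empty set~$S$ of type $(v,w)$ we
have three bounds.
\begin{itemize}
\item[(i)] {\it Always $|S|\geq4$.} Either $|P\oplus Q|\geq4$, or $P=Q$
and $|P|\geq2$.
\item[(ii)] {\it If the type is zero, then $|S|\geq8$.} Either
$P\oplus Q=V$, or $P=Q$ and $|P|\geq4$, because two distinct vectors
cannot sum to zero.
\item[(iii)] {\it If the type is odd, then $|S|\geq6$.} Since
$\sum_{x\in P}w\cdot x=1$ and $|P|$ is even, $P$ has an odd number of
points on each of the planes $w\cdot x=0$ and $w\cdot x=1$. One of these
planes is $P\oplus Q$, and a point of~$P$ on the other lies in $P\cap Q$.
\end{itemize}

Each odd type $(v,w)$ is the type of sixteen six-element sets, as
follows. Choose one of the four pairs $P=\{x,x+v\}$ and one of the two
planes $L=\{y:w\cdot y=c\}$, and take both $(P,P\oplus L)$ and
$(P\oplus L,P)$. These have six elements because $|P\cap L|=1$. They have
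type $(v,w)$ because the four points of~$L$ sum to zero.

It remains to choose the types. Let $j=(111,111)$, which is odd, and let
$T$ consist of
$$
\begin{array}{ccc}
(100,110),&(010,011),&(001,101),\\
(110,100),&(011,010),&(101,001).
\end{array}
$$
We claim that for distinct $t,t'\in T$ the types $t$, $t+j$ and $t+t'$ are
odd, and that $t+j\notin T\cup\{j\}$. Rotating the coordinates of $v$
and~$w$ together, and swapping $v$ with~$w$, are linear maps that preserve
oddness and fix~$j$. They generate a group that permutes $T$ transitively.
So it suffices to look at $t=(100,110)$. Then $t+j=(011,001)$, the five
sums $t+t'$ are
$$
(110,101),\quad(101,011),\quad(010,010),\quad(111,100),\quad(001,111),
$$
and the claim is evident.

Let $\calA_e$ consist of the sixteen sets of each type in $T\cup\{j\}$,
and $\calA_f$ of the sixteen sets of each type $t+j$ with $t\in T$. The
thirteen types are distinct, so the families are disjoint and have 112 and
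96 members. For distinct $A,A'$ in the same family, the type of
$A\oplus A'$ is $0$, $t+j$ or $t+t'$, so $|A\oplus A'|\geq6$ by (ii)
and~(iii). For $A,A'$ in different families, $|A\oplus A'|\geq4$ by~(i).
Since $|A\oplus A'|=12-2|A\cap A'|$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:unbalanced}
There is a paving matroid of rank six on 18 elements that is not balanced.
\end{theorem}

\begin{proof}
Adjoin two new elements $e,f$ to~$G$, and let
$$
\calH=\{A+e:A\in\calA_e\}\cup\{A+f:A\in\calA_f\}.
$$
Any two members of~$\calH$ share at most four elements, and none contains
both $e$ and~$f$. By Lemma~\ref{lem:paving}, the six-element sets that lie
in no member of~$\calH$ are the bases of a paving matroid. A member $A+e$
contains seven non-bases, namely $A$ itself and six sets containing~$e$,
and similarly for~$A+f$. No non-basis lies in two members. Therefore
\begin{itemize}
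\item $|\calB_{ef}|=\binom{16}{4}=1820$;
\item $|\calB_{e\fbar}|=\binom{16}{5}-6\times112=3696$;
\item $|\calB_{\ebar f}|=\binom{16}{5}-6\times96=3792$;
\item $|\calB_{\ebar\fbar}|=\binom{16}{6}-112-96=7800$.
\end{itemize}
Inequality (\ref{eq:NC}) fails, since
$$
1820\times7800=14\,196\,000>14\,015\,232=3696\times3792.\qedhere
$$
\end{proof}

One more element can be saved. Both families are preserved by translating
the two copies of~$V$ by a common vector, and by swapping the copies.
These maps generate a group that is transitive on~$G$. Deleting any element
of~$G$ therefore multiplies the four counts by $\frac{12}{16}$,
$\frac{11}{16}$, $\frac{11}{16}$ and~$\frac{10}{16}$. As
$1365\times4875>2541\times2607$, the resulting paving matroid on 17
elements also violates~(\ref{eq:NC}). We do not claim that 17 is the
least possible size.

\end{document}
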